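\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pos}{\mathrm{PoS}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\s}{\mathbf{s}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A Sharp Threshold for the Approximate Price of Stability\\ of Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the Price of Stability (PoS) of weighted congestion games with polynomial latencies of degree $d$ depends on the approximation factor $\alpha$ of the equilibrium. It jumps at
$\tau_d=d^{(d-1)/(d+1)}=d-2\ln d+o(1)$.
Below $\tau_d$, the PoS of $\alpha$-approximate (well-supported, mixed) Nash equilibria is exactly $\Phi^{d+1}$, where $\Phi$ is the positive root of $\alpha x^{d+1}=(x+1)^d$. This is at least $((\frac12-o(1))\,d/\ln d)^{d+1}$ all the way up to the threshold. The best previous lower bound was trivial for $\alpha\ge d/\ln d$. For pure equilibria, in games that have one, the approximate PoS in this range equals the approximate Price of Anarchy.

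Above $\tau_d$ the PoS is at most $d+1$, and we determine it up to an exponentially small relative error. The only values of $\alpha$ left out form an interval of length $2^{-\Omega(d)}$ around $\tau_d$.
\end{abstract}

\section{Introduction}

The inefficiency of selfish behaviour is usually measured by comparing an equilibrium with the social optimum. The Price of Anarchy (PoA)~\cite{KP} uses the worst equilibrium. The Price of Stability (PoS)~\cite{ADK} uses the best one, and so describes what a designer can achieve by proposing an outcome that nobody wants to leave.

In congestion games with polynomial latencies of degree at most $d$, the PoA is $\Theta(d/\log d)^{d+1}$ with or without player weights. In the weighted case it is exactly $\Phi_d^{d+1}$, where $\Phi_d$ is the positive root of $x^{d+1}=(x+1)^d$~\cite{Aland}. The PoS is much more sensitive to weights. Without them, Rosenthal's potential~\cite{Ros} yields an equilibrium within a factor $d+1$ of the optimum; see~\cite{CG} for the exact value. With weights there is no potential, and Christodoulou, Gairing, Giannakopoulos and Spirakis~\cite{CGGS} proved a lower bound of $((\frac12-o(1))\Phi_d)^{d+1}$.

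The standard remedy is to ask for less stability. In an $\alpha$-approximate equilibrium, no player can divide her cost by more than $\alpha$. The trade-off between $\alpha$ and efficiency has been studied for unweighted games~\cite{CKS}, for network design~\cite{CR} and for general latencies~\cite{GP}, and it has recently reappeared in the design of coordination mechanisms~\cite{CCSV}.

For weighted polynomial games the trade-off was understood only at its two ends. The optimum is itself a $(d+1)$-approximate equilibrium~\cite{CGGS}, and Caragiannis and Fanelli~\cite{CF} bounded the PoS by $(d+1)/\alpha$ for $\alpha\in[d,d+1]$. For $\alpha<d$, the only upper bound was the PoA. The lower bound for general $\alpha$, also from~\cite{CGGS}, was
\begin{equation}\label{eq:old}
\frac{1}{e(d+1)}\Bigl(1+\frac1\alpha\Bigr)^{d+1}.
\end{equation}
It decays quickly with $\alpha$ and is below $1$ for $\alpha\ge d/\ln d$. This left open whether a moderate amount of approximation buys a moderate PoS.

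\subsection{Our Results}

We show that it does not, and we compute the trade-off. Following~\cite{GNS}, let $\Phi_{d,\rho}$ be the positive root of $x^{d+1}=\rho(x+1)^d$. Let $\pos_\alpha(d)$ be the PoS of $\alpha$-approximate mixed equilibria, defined in Section~\ref{sec:model}, and put
\[
\tau_d=d^{\frac{d-1}{d+1}}=d-2\ln d+o(1).
\]

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that the following holds for all $d\ge2$, with $\varepsilon_d=Cd^3\,2^{-d/2}$.
\begin{enumerate}
\item[(a)] If $1\le\alpha\le\max\{1.12,\ \tau_d-\varepsilon_d\}$, then
$\pos_\alpha(d)=\Phi_{d,1/\alpha}^{\,d+1}$.
\item[(b)] If $\tau_d+\varepsilon_d\le\alpha\le d$, then $\pos_\alpha(d)\le d+1$, and $\pos_\alpha(d)$ is within a factor $1\pm\varepsilon_d$ of
$1+d\,(\tau_d/\alpha)^{d+1}$.
\item[(c)] If $d\le\alpha\le d+1$, then $(1-\varepsilon_d)\frac{d+1}{\alpha}\le\pos_\alpha(d)\le\frac{d+1}{\alpha}$.
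\end{enumerate}
\end{theorem}

The upper bound in (c) is that of~\cite{CF}. Table~\ref{tab} compares the theorem with earlier work.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
range of $\alpha$ & previous lower bound & previous upper bound & this paper\\\hline
$[1,\tau_d)$ & \eqref{eq:old}; $\Omega(\Phi_d)^{d+1}$ for $\alpha=1$ & $\Phi_d^{d+1}$ & $\Phi_{d,1/\alpha}^{d+1}$\\
$(\tau_d,d)$ & $1$ & $\Phi_d^{d+1}$ & $1+d(\tau_d/\alpha)^{d+1}$\\
$[d,d+1]$ & $1$ & $(d+1)/\alpha$ & $(d+1)/\alpha$
\end{tabular}
\caption{The PoS of $\alpha$-approximate equilibria for large $d$, omitting the terms $\varepsilon_d$.}\label{tab}
\end{table}

\paragraph{The Jump.}
For $1\le\alpha\le d$ we have $\Phi_{d,1/\alpha}\sim d/\ln(\alpha d)$. So raising $\alpha$ from $1$ to just below $\tau_d$ only halves the base of the exponential, asymptotically. An exponentially small further increase then brings the PoS down to $d+1$. For $d=100$, our bounds give a PoS above $10^{114}$ at $\alpha=91$ and below $47$ at $\alpha=92$. The endpoint $\alpha=1$ of (a) also removes the factor $2^{d+1}$ left open in~\cite{CGGS}.

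\paragraph{Pure Equilibria.}
Each game in our proofs of the lower bounds of Theorem~\ref{th:main} has a single $\alpha$-approximate equilibrium, which is pure. The upper bounds in (b) and (c) are attained by pure equilibria. Hence (b) and (c) hold for the pure PoS as well.

For small $\alpha$, pure approximate equilibria may fail to exist~\cite{HKS,CGGPW}, which is why (a) is stated for mixed ones. If one insists on pure equilibria and considers the games that have one, the PoS in range (a) equals the approximate PoA $\Phi_{d,\alpha}^{d+1}$ (Proposition~\ref{pr:pure}). That value \emph{increases} with $\alpha$ until the jump.

\paragraph{Our Techniques.}
The main tool for the lower bound in (a) is an \emph{amplifier}. It lets a player of arbitrarily small weight and cost dictate the choice of an arbitrarily large player, through a tree of decisions that are all forced by a factor larger than $\alpha$. Each node of the tree is pushed by a crowd of lighter players, a device used by Christodoulou et al.~\cite{CGGPW} to rule out pure equilibria for $\alpha=O(\sqrt d/\log d)$. We force the members of each crowd to move in a fixed order, and this makes the amplifier work up to $\tau_d$.

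With amplifiers we build a controller shared by many copies of a game. It finds the first copy that is not in a prescribed bad state and forces it there, and its own cost is negligible. Controlling a congestion game by a circuit of strongly dominant choices goes back to Skopalik and V\"ocking~\cite{SV} and to~\cite{CGGPW}.

The upper bound in (a) uses no potential. We give every player a discount of $\alpha$ on her optimal strategy, take an exact equilibrium of the discounted game, and analyse it by a smoothness argument~\cite{Aland,Rough}. For (b) we use the family of approximate potentials of~\cite{CF,GP}, with a coefficient beyond the range considered there.

Our constructions use widely spread weights and general strategy sets. We do not claim them for network or singleton games.

\section{Model and Notation}\label{sec:model}

\paragraph{Weighted Congestion Games.}
A game has finitely many players and resources. Player $i$ has a weight $w_i>0$ and a set of strategies, each a set of resources. The load $x_e(\s)$ of resource $e$ in the profile $\s$ is the total weight of its users. The latency $c_e$ is a polynomial of degree at most $d$ with nonnegative coefficients. The cost of player $i$ is $C_i(\s)=\sum_{e\in s_i}c_e(x_e(\s))$. The social cost is $C(\s)=\sum_iw_iC_i(\s)$, and its minimum is $\opt$. A resource is \emph{private} if only one player can use it. We write $y$ for the argument of a latency.

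\paragraph{Approximate Equilibria.}
A profile $\sigma$ of independent mixed strategies is an \emph{$\alpha$-equilibrium} if
\[
\E\,C_i(s_i,\s_{-i})\le\alpha\,\E\,C_i(s_i',\s_{-i})
\]
for every player $i$, every $s_i$ in the support of $\sigma_i$ and every strategy $s_i'$, where $\s_{-i}\sim\sigma_{-i}$. For pure profiles this is the usual definition, and for $\alpha=1$ it defines mixed Nash equilibria. In particular, an $\alpha$-equilibrium always exists.

This is the \emph{well-supported} notion, to which the dominance argument behind~\eqref{eq:old} applies. One could instead bound only the average cost of each player. Our upper bounds hold for that weaker notion too, but we do not claim the lower bounds for it.

We use the following observation throughout. Let $\beta>\alpha$, and suppose $C_i(s_i,\s_{-i})\ge\beta\,C_i(s_i',\s_{-i})>0$ for all $\s_{-i}$ in the support of an $\alpha$-equilibrium. Then $s_i$ is not played. We say that $s_i'$ \emph{beats} $s_i$. When we say that a player \emph{plays} a strategy, we mean with probability one.

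\paragraph{Price of Stability.}
We define $\pos_\alpha(d)$ as the supremum, over games with $\opt>0$, of
$\inf_\sigma\E_{\s\sim\sigma}C(\s)/\opt$, where $\sigma$ ranges over the $\alpha$-equilibria.

Finally, we abbreviate $\delta=(2d+5)\,2^{-d/2}$.

\section{Lower Bounds}

Section~\ref{sec:below} treats the range below $\tau_d$. Section~\ref{sec:above} reuses one of its components for the range above.

\subsection{Below the Threshold}\label{sec:below}

\begin{theorem}\label{th:lowerA}
Let $d\ge2$ and $\alpha\ge1$, and suppose that $\alpha\le1.12$ or $\alpha<\tau_d-d^2\delta$. Then $\pos_\alpha(d)\ge\Phi_{d,1/\alpha}^{d+1}$.
\end{theorem}

We need three lemmas, which describe the tree, the amplifier and the controller.

\paragraph{Pressure Trees.}
Fix $\beta>\alpha$, a number $x\in(0,1)$ and an integer $m\ge1$. Put
\[
R=(1+x)^d,\qquad \lambda_j=\frac{(1+jx/m)^d}{R},\qquad
\Gamma=\frac xm\sum_{j=1}^m\lambda_j+\frac{2\beta x(m-1)}{2^d}.
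\]
The first term of $\Gamma$ is a Riemann sum of an increasing function. Comparing it with the integral gives
\begin{equation}\label{eq:Gamma}
\Gamma\le\frac{1+x-1/R}{d+1}+\delta
\qquad\text{if } m=\lceil2^{d/2}\rceil\text{ and }\beta\le d+2 .
\end{equation}

The players of a \emph{pressure tree} are the nodes of a complete $m$-ary tree. A node $v$ has two strategies $0$ and $1$, a weight $w_v$, and two \emph{pressures} $P_v^0,P_v^1\ge0$. We write $P_v=P_v^0+P_v^1$. The children $v_1,\dots,v_m$ of $v$ have weight $xw_v/m$ each. Every internal node $v$ comes with the following resources.
\begin{itemize}
\item For $b\in\{0,1\}$, a \emph{pressure resource} $e_v^b$ with latency $(P_v^b/R)(y/w_v)^d$. It belongs to strategy $b$ of $v$ and to strategy $1-b$ of each child of $v$.
\item For $j<k$, a \emph{guard} with latency $g_v\,(y/w_{v_1})^d$, where $g_v=\beta2^{-d}P_v$. It belongs to strategy $0$ of $v_j$ and to strategy $1$ of $v_k$.
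\end{itemize}
The pressure resources of the leaves will be specified later. We say that $v$ is \emph{pressed towards $b$} if its own pressure resources would cost it $P_v^{1-b}$ in strategy $1-b$ and $P_v^b/R$ in strategy $b$. An internal node is pressed towards $b$ whenever all its children play $b$.

The pressures of the children will be chosen to satisfy one or both of
\begin{align}
P_{v_j}^0&=\beta\bigl(\lambda_jP_v^0+P_{v_j}^1/R+(m-1)g_v\bigr),\label{eq:on}\\
P_{v_j}^1&=\beta\bigl(\lambda_{m+1-j}P_v^1+P_{v_j}^0/R+(m-1)g_v\bigr).\label{eq:off}
\end{align}

\begin{lemma}\label{le:tree}
Suppose that, in an $\alpha$-equilibrium, all children of $v$ are pressed towards $1$, and that~\eqref{eq:on} holds for all $j$. Then they all play $1$. The same holds with $0$ in place of $1$ and~\eqref{eq:off} in place of~\eqref{eq:on}.
\end{lemma}

\begin{proof}
Assume inductively that $v_1,\dots,v_{j-1}$ play $1$. Fix arbitrary choices of $v$ and of $v_{j+1},\dots,v_m$. In strategy $1$, player $v_j$ pays $P_{v_j}^1/R$ on her own pressure resource and at most $(m-1)g_v$ on guards, which she uses alone. She also pays for $e_v^0$.

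If no later sibling plays $1$, then $e_v^0$ costs her at most $\lambda_jP_v^0$. By~\eqref{eq:on}, strategy $1$ costs at most $P_{v_j}^0/\beta$, while strategy $0$ costs at least $P_{v_j}^0$.

If some later sibling plays $1$, then $e_v^0$ costs at most $P_v^0$, so strategy $1$ costs at most $P_{v_j}^0/\beta+P_v$. In strategy $0$ she shares a guard with that sibling, and pays at least $P_{v_j}^0+2^dg_v=P_{v_j}^0+\beta P_v$.

In both cases $1$ beats $0$. For the second statement, exchange the two strategies and take the children in the order $v_m,\dots,v_1$. The guards are invariant under this symmetry.
\end{proof}

\paragraph{Amplifiers.}
An \emph{amplifier} with parameters $(w_{\rm in},w_{\rm out},Y,\varepsilon)$ is a set of players with strategies $0$ and $1$, together with their resources. Two of the resources are \emph{ports} $p^0,p^1$, and one of the players is the \emph{output}, of weight $w_{\rm out}$. It may be connected to the rest of a game in two ways only. One outside player of weight $w_{\rm in}$, the \emph{input}, may use the ports. The output may use outside resources, provided that they cost her at most $Y$ in every profile. The input \emph{signals $b$} if, with probability one, she uses $p^b$ and does not use $p^{1-b}$.

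\begin{lemma}\label{le:amp}
Suppose that
\begin{equation}\label{eq:gain}
\beta\,(\Gamma+1/R)<1 .
\end{equation}
There is a constant $D=D(d,\beta,x,m)$ such that, for all positive $w_{\rm in},w_{\rm out},Y,\varepsilon$, there is an amplifier with the following properties.
\begin{enumerate}
\item[(i)] A port costs each of its users at most $\varepsilon$.
\item[(ii)] If the input signals $b$ in an $\alpha$-equilibrium, then all players of the amplifier play $b$. Conversely, if she signals $b$ and they all play $b$, then none of them gains by deviating.
\item[(iii)] In every profile, the players of the amplifier contribute at most $Dw_{\rm out}Y+\varepsilon w_{\rm in}$ to the social cost.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a pressure tree of depth $L$, to be fixed below, whose root $r$ is the output. Note that $\beta<R$ by~\eqref{eq:gain}. Set $P_r^0=P_r^1=\beta Y/(1-\beta/R)$. Going down the tree, define the other pressures by~\eqref{eq:on} and~\eqref{eq:off}. Each such pair of equations has a unique solution, and it is positive.

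Add~\eqref{eq:on} and~\eqref{eq:off}, multiply by $xw_v/m$ and sum over $j$. This gives
\[
\sum_{j=1}^mw_{v_j}P_{v_j}=q\,w_vP_v,\qquad q=\frac{\beta\Gamma}{1-\beta/R}<1 .
\]
So the sum of $w_vP_v$ over level $\ell$ is $q^\ell w_rP_r$. The total weight of that level is $x^\ell w_r$.

We connect the leaves to the ports through \emph{relays}. Let $Q=\varepsilon/(2^{d+1}\beta)$. Each leaf $u$ gets $N_u=\lceil P_u/Q\rceil$ relays, which are players of weight $xw_u$. For each of these relays and each $b$, create a pressure resource of $u$ with latency
\[
\frac{P_u^b}{N_uR}\Bigl(\frac y{w_u}\Bigr)^d,
\]
and put it in strategy $b$ of $u$ and in strategy $1-b$ of the relay. Then $u$ is pressed towards $b$ whenever all its relays play $b$. A relay pays at most $Q$ on such a resource.

The port $p^b$ has latency $2\beta Q(y/w_{\rm in})^d$ and belongs to strategy $1-b$ of every relay. The total weight $\Omega$ of the relays satisfies
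\[
\Omega\le\sum_{u\text{ leaf}}w_u\Bigl(\frac{P_u}Q+1\Bigr)=\frac{q^Lw_rP_r}{Q}+x^Lw_r .
\]
Choose $L$ so large that $(\Omega/w_{\rm in})^d\le1/(2\beta)$. The load of a port is then at most $2w_{\rm in}$, which gives (i).

Suppose that the input signals $b$. A relay pays at least $2\beta Q$ in strategy $1-b$. In strategy $b$ she pays at most $Q+2\beta Q(\Omega/w_{\rm in})^d\le2Q$. So all relays play $b$. By Lemma~\ref{le:tree}, applied level by level, so do all nodes below the root. The root then pays at least $P_r^{1-b}$ in strategy $1-b$, and at most $P_r^b/R+Y=P_r^{1-b}/\beta$ in strategy $b$. So she plays $b$ too. The same comparisons prove the converse statement in (ii).

For (iii), the pressure resources of a node $v$ contribute at most $2w_vP_v$ to the social cost, and the guards among its children at most $\beta m\,w_vP_v$. The sum over all nodes is at most $(2+\beta m)w_rP_r/(1-q)$, which is a constant multiple of $w_{\rm out}Y$. The outside resources of the output add at most $w_{\rm out}Y$. The relays add at most $\varepsilon\Omega\le\varepsilon w_{\rm in}$ on the ports.
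\end{proof}

\paragraph{The Controller.}
The next lemma makes a sufficiently strict equilibrium the only one, at no asymptotic cost.

\begin{lemma}\label{le:control}
Suppose that $d\ge2$ and that~\eqref{eq:gain} holds. Let $G$ be a game with weights at least $1$ in which each player has two strategies $s_i^*$ and $\tilde s_i$. Suppose that
\[
C_i(s_i^*,\tilde\s_{-i})>\alpha\,C_i(\tilde\s)\qquad\text{for all }i.
\]
Then $\pos_\alpha(d)\ge C(\tilde\s)/C(\s^*)$.
\end{lemma}

\begin{proof}
Let $G$ have $n$ players, and let $A$ bound all their costs in all profiles. Choose $\eta\in(0,1)$ with
\begin{equation}\label{eq:eta}
(1-\eta)\,C_i(s_i^*,\tilde\s_{-i})>\alpha\bigl(C_i(\tilde\s)+\eta A\bigr)\qquad\text{for all }i .
\end{equation}
Let $B$ be an integer that is at least $2\beta$ and at least every weight of $G$. At the end we let $B\to\infty$. Take $M=2^B-1$ disjoint copies of $G$, numbered $0,\dots,M-1$. Their players are called \emph{real}.

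We add a \emph{sensor}, an \emph{actuator} and $B$ amplifiers. The strategies of the sensor and of the actuator are indexed by \emph{addresses} $h\in\{0,\dots,M\}$, with bits $h_1,\dots,h_B$. The address $M$ belongs to no copy. The sensor has a small weight $\omega\le1$ and the actuator has weight $B$. Put $Y_0=2^dn\beta A$. The new resources are as follows.
\begin{itemize}
\item For player $i$ of copy $t$, a \emph{detector} with latency $y^d/M$. It belongs to her strategy $s_i^*$ and to all strategies $h>t$ of the sensor.
\item For player $i$ of copy $t$, a \emph{lever} with latency $\beta A(y/B)^d$. It belongs to her strategy $s_i^*$ and to strategy $t$ of the actuator.
\item In strategy $h$ of the sensor, a private resource of cost $z_h=(\eta/M)(2\beta)^{-h-1}$.
\item For each $\ell\le B$ and each bit $b$, a resource $r_\ell^b$ with latency $2\beta Y_0(y/B^2)^d$. It belongs to the actuator's strategies with $h_\ell=b$, and to strategy $1-b$ of the output of amplifier $\ell$.
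\end{itemize}
All amplifiers have the sensor as input, and parameters $(\omega,\ B^2,\ 2^{d+1}\beta Y_0,\ \varepsilon)$. The third parameter bounds the latency of $r_\ell^b$, whose load is at most $2B^2$. Strategy $h$ of the sensor contains the port $p^{h_\ell}$ of amplifier $\ell$, for every $\ell$. We choose $\omega$ and $\varepsilon$ so small that $n\omega^d+B\varepsilon\le z_M$.

Fix an $\alpha$-equilibrium. Call a copy \emph{unsettled} if, with probability at least $\eta$, one of its players chooses $s_i^*$. In a settled copy, the expected cost of $s_i^*$ is at least $(1-\eta)C_i(s_i^*,\tilde\s_{-i})$. The expected cost of $\tilde s_i$ is at most $C_i(\tilde\s)+\eta A$, because no new resource was added to it. By~\eqref{eq:eta}, \emph{all players of a settled copy play $\tilde s_i$}.

Let $t$ be the first unsettled copy, or $t=M$ if there is none. Address $t$ costs the sensor at most $z_t+n\omega^d+B\varepsilon\le2z_t$, since she is alone on her detectors. An address $h<t$ costs her at least $z_h\ge2\beta z_t$. An address $h>t$ contains the detectors of copy $t$, so its expected cost is at least $\eta/M\ge2\beta z_t$. Hence the sensor plays $t$. By Lemma~\ref{le:amp}, the output of amplifier $\ell$ plays the bit $t_\ell$.

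Every address $h\ne t$ of the actuator now shares some $r_\ell^b$ with an output, and so costs at least $2\beta Y_0$. Address $t$ costs her at most $Y_0$ on levers, and $B\cdot2\beta Y_0B^{-d}\le Y_0$ on the resources $r_\ell^b$. Hence the actuator plays $t$.

Suppose that $t<M$. For each player of copy $t$, strategy $s_i^*$ costs at least $\beta A$ on her lever, while $\tilde s_i$ costs at most $A$. So they all play $\tilde s_i$, contradicting the choice of $t$. Therefore $t=M$, and all real players play $\tilde s_i$. The $\alpha$-equilibrium is thus unique and pure, and it costs at least $M\,C(\tilde\s)$.

To bound the optimum, let the real players play $s_i^*$, the sensor $0$ and the actuator $M$. Every real player is then alone on her detector and her lever. In total these resources contribute $O(1)+O(M/B^d)$. The sensor contributes $O(1)$ and the actuator $O(B^2)$. By Lemma~\ref{le:amp}(iii), the amplifiers contribute $O(B^3)$. All these constants are independent of $B$. Hence $\opt\le M\,C(\s^*)+o(M)$.
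\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lowerA}]
We first satisfy~\eqref{eq:gain} with some $\beta>\alpha$. If $\alpha\le1.12$, take $m=1$ and $x=1/4$. Then $\Gamma+1/R\le0.25+0.64=0.89$, and $\beta=1.123$ works.

Otherwise choose $\beta$ with $\alpha<\beta<\tau_d-d^2\delta$. Take $m=\lceil2^{d/2}\rceil$, and define $x$ by $(1+x)^{d+1}=d^2$. Then $x\in(0,1)$, $1+x=d/\tau_d$ and $d/R=(1+x)/d$. By~\eqref{eq:Gamma},
\[
\Gamma+\frac1R\le\frac{1+x+d/R}{d+1}+\delta=\frac1{\tau_d}+\delta .
\]
Since $(1/\tau_d+\delta)^{-1}\ge\tau_d-d^2\delta$, condition~\eqref{eq:gain} holds.

For $G$ we use a path with geometric weights, as in lower bounds on the PoA (cf.~\cite{GNS}). Fix $\varphi$ with $1\le\varphi<\Phi_{d,1/\alpha}$, which is possible by Lemma~\ref{le:ineq}. For $i=1,\dots,n$, player $i$ has weight $\varphi^i$ and strategies $s_i^*=\{e_i\}$ and $\tilde s_i=\{e_{i-1}\}$. For $0\le i<n$, the latency of $e_i$ is $\varphi^{-i(d+1)}y^d$. The latency of $e_n$ is $(1+\varphi)^d\varphi^{-n(d+1)}y^d$. Then
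\[
C_i(s_i^*,\tilde\s_{-i})=\varphi^{-i}(1+\varphi)^d>\alpha\varphi^{d+1-i}=\alpha\,C_i(\tilde\s),
\]
so Lemma~\ref{le:control} applies. We have $C(\tilde\s)=n\varphi^{d+1}$ and $C(\s^*)=n-1+(1+\varphi)^d$. Let $n\to\infty$, and then $\varphi\to\Phi_{d,1/\alpha}$.
\end{proof}

\subsubsection{Pure Equilibria}

Giannakopoulos, Noarov and Schulz~\cite{GNS} proved that the PoA of pure $\alpha$-equilibria is exactly $\Phi_{d,\alpha}^{d+1}$. An amplifier closed into a loop shows that the best pure $\alpha$-equilibrium can be just as bad. The idea of switching a nonexistence gadget on and off is taken from~\cite{CGGPW}.

\begin{proposition}\label{pr:pure}
Let $d$ and $\alpha$ be as in Theorem~\ref{th:lowerA}. Over the games that have a pure $\alpha$-equilibrium, the PoS of pure $\alpha$-equilibria is $\Phi_{d,\alpha}^{d+1}$.
\end{proposition}

\begin{proof}
Let $\tilde\s$ be a pure $\alpha$-equilibrium of an $n$-player game, and let $\s^*$ be optimal. By scaling, assume that the weights lie in $[1,W]$. It suffices to make $\tilde\s$ the only pure $\alpha$-equilibrium while adding arbitrarily little to the optimum.

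Fix $\beta>\alpha$ satisfying~\eqref{eq:gain} and a small $\theta>0$, and put $H=\beta(n(W+1)^d+1)$. Restrict player $i$ to the strategies $\tilde s_i$ and $s_i^*\cup\{f_i\}$, where $f_i$ is a new resource with latency $\theta y^d$. Add a \emph{tester} of weight $\omega\le1$. She is the input of an amplifier with parameters $(\omega,1,2^d\theta H,\varepsilon)$.

Her strategy $0$ consists of $p^0$ and all the $f_i$. Her strategy $1$ consists of $p^1$, a private resource of cost $\theta/(2\beta)$, and a resource $r$ with latency $\theta Hy^d$. The output uses $r$ in her strategy $1$. Choose $\omega$ and $\varepsilon$ with $\theta(n+H)\omega^d+\varepsilon\le\theta/(2\beta^2)$. The tester compares her strategies as follows.
\begin{itemize}
\item If all original players play $\tilde s_i$, then $0$ costs at most $\theta/(2\beta^2)$ and beats $1$.
\item If one of them does not and the output plays $0$, then $1$ costs at most $\theta/\beta$ and $0$ costs at least $\theta$. So $1$ beats $0$.
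\item If the output plays $1$, then $0$ costs at most $\theta H/\beta$ and $1$ costs at least $\theta H$. So $0$ beats $1$.
\end{itemize}
In a pure $\alpha$-equilibrium the output copies the tester. By the last two cases, the original players must then play $\tilde\s$. Conversely, $\tilde\s$ with all new players on $0$ is a pure $\alpha$-equilibrium. The optimum has grown by $O(\theta)$, and we let $\theta\to0$.
\end{proof}

\subsection{Above the Threshold}\label{sec:above}

For $\alpha\ge\tau_d$ we use a tree that is pushed in one direction only.

\begin{theorem}\label{th:lowerB}
For $\tau_d\le\alpha<d$ we have
$\pos_\alpha(d)\ge(1-O(d^2\delta))\,(1+d^d/\alpha^{d+1})$.
For $d\le\alpha\le d+1$ we have
$\pos_\alpha(d)\ge(1-O(d^2\delta))\,(d+1)/\alpha$.
\end{theorem}

\begin{proof}
We may assume that $d$ is large. Let $\beta$ be slightly larger than $\alpha$, and let $m=\lceil2^{d/2}\rceil$. If $\alpha<d$, put $1+x=d/\alpha$, so that $x\in(0,1)$ and $R\le d^2$.

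Take a pressure tree of depth $L$ in which $P_v^1=0$ for all $v$, and define $P_v=P_v^0$ by~\eqref{eq:on}. The pressure resource of a leaf $u$ is private and has constant latency $P_u$, so every leaf is pressed towards $1$.

Replace the root by a single resource with latency $y^d$. It belongs to strategy $1$ of the $m$ players of level $1$, who have weight $1/m$ each. For these players, define the guards and~\eqref{eq:on} with $P_v^0=P_v=1$ and with $(j/m)^d$ in place of $\lambda_j$. The proof of Lemma~\ref{le:tree} applies to them unchanged, since the new resource costs $(j/m)^d\le1$ when $j$ of them use it. By induction from the leaves, all players play $1$ in every $\alpha$-equilibrium. The social cost is then at least $1$.

Let $E_\ell$ be the sum of $w_vP_v$ over level $\ell$. From~\eqref{eq:on},
\[
E_1\le\beta\Bigl(\frac1{d+1}+\delta\Bigr),\qquad E_{\ell+1}\le qE_\ell\quad\text{with }q=\beta\Gamma .
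\]
Consider the profile in which everybody plays $0$. The pressure resources contribute $E_\ell/R$ on each level $\ell<L$, and $E_L$ on the leaves. The guards contribute at most $\delta$ on level $1$, and at most $\delta E_\ell$ on level $\ell+1$.

If $\alpha\ge d$, take $L=1$, so that $x$ plays no role. Then $\opt\le E_1+\delta$, and the claim follows as $\beta\to\alpha$.

If $\alpha<d$, then~\eqref{eq:Gamma} and $\alpha(1+x)=d$ show that, in the limit $\beta\to\alpha$,
\[
1-q\ge\frac{1+\alpha/R}{d+1}-\alpha\delta>0 .
\]
Letting also $L\to\infty$, our upper bound on $\opt$ tends to at most
\[
\delta+\Bigl(\frac1R+\delta\Bigr)\frac{E_1}{1-q}\le\frac{1+O(d^2\delta)}{1+R/\alpha}.
\]
Here we used $R\le d^2$ and $R/\alpha=d^d/\alpha^{d+1}\le d$.
\end{proof}

\section{Upper Bounds}

By splitting resources, we may assume in this section that every latency is a monomial $a_ey^j$ with $0\le j\le d$.

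\subsection{Discounting the Optimum}

\begin{theorem}\label{th:upperA}
For $d\ge2$ and $1\le\alpha\le d$, every game has an $\alpha$-equilibrium of expected social cost at most $\Phi_{d,1/\alpha}^{d+1}\cdot\opt$.
\end{theorem}

\begin{proof}
Let $\s^*$ be optimal. Form a new finite game by dividing the cost of player $i$ by $\alpha$ whenever she plays $s_i^*$. Let $\sigma$ be a mixed Nash equilibrium of the new game. Every cost has changed by a factor in $[1/\alpha,1]$, so $\sigma$ is an $\alpha$-equilibrium of the original game.

Moreover, a strategy $s_i\ne s_i^*$ is in the support of $\sigma_i$ only if its expected cost is at most $1/\alpha$ times that of $s_i^*$. By independence,
\begin{equation}\label{eq:disc}
\E_{\s\sim\sigma}\sum_{i:\,s_i\ne s_i^*}w_i\bigl(C_i(s_i^*,\s_{-i})-\alpha\,C_i(\s)\bigr)\ge0 .
\end{equation}

Fix $\s$ and a resource $e$ of degree $j$. Let $y=x_e(\s)$ and $z=x_e(\s^*)$. Let $u\le\min\{y,z\}$ be the total weight of the users of $e$ with $s_i=s_i^*$. Among the remaining players, those who use $e$ in $\s$ have total weight $y-u$. Those who use it in $\s^*$ have total weight $z-u$, and each of them would find load at most $y+z-u$ after deviating. So the contribution of $e$ to the sum in~\eqref{eq:disc} is at most
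\[
a_e\bigl[(z-u)(y+z-u)^j-\alpha(y-u)y^j\bigr].
\]
Add $\mu/\alpha$ times the left side of~\eqref{eq:disc} to $\E\,C(\s)$, with $\mu$ as in Lemma~\ref{le:ineq}. Applying that lemma to each resource gives $\E\,C(\s)\le\Phi_{d,1/\alpha}^{d+1}\,C(\s^*)$.
\end{proof}

\subsection{The Potential Method}

\begin{theorem}\label{th:upperB}
Let $d$ be sufficiently large and $\tau_d\le\alpha\le d$, and put
\[
K=\frac{1+d^d/\alpha^{d+1}}{d+1}+2^{-d}.
\]
If $K\le1$, then every game has a pure $\alpha$-equilibrium of social cost at most $(d+1)K\cdot\opt$.
\end{theorem}

\begin{proof}
Since $d/\tau_d\to1$, we may assume that $d/\alpha\le6/5$. For $j\ge1$ and $t\ge0$, let
\[
G_j(t)=\frac{(1+t)^j}\alpha-\int_0^t\bigl((1+u)^j-u^j\bigr)\,du .
\]
We first show that $G_j(t)\le K$ for all $j\le d$. We have $G_j(0)=1/\alpha$ and
\[
G_j'(t)=(1+t)^{j-1}\Bigl(\frac j\alpha-1-t\Bigr)+t^j
=(1+t)^{j-1}\Bigl[\frac j\alpha-\sum_{k=0}^{j-1}\Bigl(\frac t{1+t}\Bigr)^k\Bigr].
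\]
If $j\le\alpha$, then $G_j'\le0$ everywhere. If $j>\alpha$, then $G_j'(t)\le0$ for $t\ge1/4$, and $\int_0^{1/4}t^j\,dt\le2^{-d}$. In both cases,
\[
G_j(t)\le\frac1\alpha+\int_0^\infty(1+u)^{j-1}\Bigl(\frac j\alpha-1-u\Bigr)_{+}du+2^{-d}.
\]
The right side is nondecreasing in $j$ and equals $K$ for $j=d$. This proves the claim, and shows also that $K\ge1/\alpha$.

Consider a resource of degree $j$ and a set $I$ of users with total weight $y$. Define
\[
\phi_j(I)=
\begin{cases}
y^{j+1}/\alpha, & j+1\le\alpha,\\[2pt]
\dfrac{y^{j+1}}{j+1}+\Bigl(K-\dfrac1{j+1}\Bigr)\displaystyle\sum_{i\in I}w_i^{j+1}, & j+1>\alpha .
\end{cases}
\]
In both cases
\begin{equation}\label{eq:pot1}
\frac{y^{j+1}}{d+1}\le\phi_j(I)\le Ky^{j+1}.
\end{equation}
We claim that, for a further player $i$,
\begin{equation}\label{eq:pot2}
\frac1\alpha\le\frac{\phi_j(I\cup\{i\})-\phi_j(I)}{w_i\,(y+w_i)^j}\le1 .
\end{equation}
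Write $t=y/w_i$. If $j+1\le\alpha$, the ratio is $\frac1\alpha\sum_{k=0}^j(\frac t{1+t})^k$, which lies in $[1/\alpha,1]$. Otherwise the ratio equals
\[
(1+t)^{-j}\Bigl(K+\int_0^t\bigl((1+u)^j-u^j\bigr)\,du\Bigr).
\]
This is at least $1/\alpha$ because $G_j(t)\le K$. It is at most $1$ because $K\le1$ and the integrand is at most $j(1+u)^{j-1}$.

The rest is the usual argument~\cite{CGGS,GP}. Let $\s$ minimize the sum, over all resources, of $a_e$ times the value of $\phi_j$ on the set of users. For any deviation $s_i'$, minimality and~\eqref{eq:pot2} give
\[
\sum_{e\in s_i\setminus s_i'}c_e(x_e(\s))\le\alpha\sum_{e\in s_i'\setminus s_i}c_e(x_e(\s)+w_i).
\]
So $\s$ is a pure $\alpha$-equilibrium. Comparing it with an optimal profile and using~\eqref{eq:pot1}, we get $C(\s)/(d+1)\le K\cdot\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Note that $d^2\delta=O(d^32^{-d/2})$. Part (a) follows from Theorems~\ref{th:lowerA} and~\ref{th:upperA}. Part (c) follows from Theorem~\ref{th:lowerB} and~\cite{CF}.

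For (b), choose $C$ so large that the range is empty unless $d$ is sufficiently large. We have $d^d/\alpha^{d+1}=d(\tau_d/\alpha)^{d+1}$. For $\tau_d+\varepsilon_d\le\alpha\le d$ this is at most $d\tau_d/\alpha\le d-\varepsilon_d$. Hence $K\le1$, and Theorems~\ref{th:lowerB} and~\ref{th:upperB} apply.
\end{proof}

\appendix
\section{Technical Lemma}

\begin{lemma}\label{le:ineq}
Let $d\ge2$ and $1\le\alpha\le d$. Put $\Phi=\Phi_{d,1/\alpha}$ and
$\mu=\frac{(d+1)(\Phi+1)}{d+1+\Phi}$.
Then $\Phi\ge4/3$. Moreover, for all integers $0\le j\le d$ and all reals $0\le u\le\min\{y,z\}$,
\[
y^{j+1}+\frac\mu\alpha\Bigl[(z-u)(y+z-u)^j-\alpha(y-u)y^j\Bigr]\le\Phi^{d+1}z^{j+1}.
\]
\end{lemma}

\begin{proof}
The function $(y+1)^d/y^{d+1}$ is decreasing and equals $\alpha$ at $\Phi$. At $4/3$ it equals $\frac34(\frac74)^d\ge d$. Hence $\Phi\ge4/3$.

Clearly $\mu>1$. We also have $\mu\le\Phi^d$. For $d\ge3$ this follows from $\mu\le\Phi+1\le\Phi^3$. For $d=2$, the ratio $\mu/\Phi^2$ is decreasing in $\Phi$ and is below $1$ at $4/3$. Finally, the definition of $\mu$ gives
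\begin{equation}\label{eq:mu}
\frac{d\mu}{(d+1)(\mu-1)}=\frac{\Phi+1}\Phi .
\end{equation}

If $z=0$, the left side of the inequality is $(1-\mu)y^{j+1}\le0$. Otherwise we may assume $z=1$ by homogeneity. The left side is convex in $u$, so it suffices to check the endpoints.

\emph{Case $u=0$.} The left side is
$f_j(y)=(1-\mu)y^{j+1}+\frac\mu\alpha(y+1)^j$.
Since $\mu>1$, we have $f_d(y)\ge(y+1)^{d-j}f_j(y)$, so it is enough to bound $f_d$. The derivative of $f_d$ changes sign once, from positive to negative, because $y^d/(y+1)^{d-1}$ is increasing. By~\eqref{eq:mu} and $\alpha\Phi^{d+1}=(\Phi+1)^d$, this happens at $y=\Phi$. There $f_d(\Phi)=\Phi^{d+1}$.

\emph{Case $u=y\le1$.} The left side is $y^{j+1}+\frac\mu\alpha(1-y)\le\mu\le\Phi^{d+1}$.

\emph{Case $u=1\le y$.} The left side is $y^j(\mu-(\mu-1)y)$, and again it suffices to take $j=d$. By~\eqref{eq:mu}, the maximum is at $y=1+1/\Phi$. Its value is
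\[
\Bigl(1+\frac1\Phi\Bigr)^d\frac\mu{d+1}=\frac{\alpha\Phi\mu}{d+1}\le\Phi^{d+1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aland} S.~Aland, D.~Dumrauf, M.~Gairing, B.~Monien and F.~Schoppmann. Exact price of anarchy for polynomial congestion games. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{ADK} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler and T.~Roughgarden. The price of stability for network design with fair cost allocation. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{CF} I.~Caragiannis and A.~Fanelli. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. \emph{ICALP} 2019; arXiv:1902.07173.
\bibitem{CR} H.-L.~Chen and T.~Roughgarden. Network design with weighted players. \emph{Theory Comput. Syst.} 45, 2009.
\bibitem{CCSV} G.~Christodoulou, V.~Christoforidis, A.~Sgouritsa and I.~Vlachos. Learning-augmented coordination mechanisms. arXiv:2610.36508, 2026.
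\bibitem{CG} G.~Christodoulou and M.~Gairing. Price of stability in polynomial congestion games. \emph{ACM Trans. Econ. Comput.} 4, 2015.
\bibitem{CGGPW} G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, D.~Po\c{c}as and C.~Waldmann. Existence and complexity of approximate equilibria in weighted congestion games. \emph{Math. Oper. Res.} 48, 2023; arXiv:2002.07466.
\bibitem{CGGS} G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos and P.~G.~Spirakis. The price of stability of weighted congestion games. \emph{SIAM J. Comput.} 48, 2019; arXiv:1802.09952.
\bibitem{CKS} G.~Christodoulou, E.~Koutsoupias and P.~G.~Spirakis. On the performance of approximate equilibria in congestion games. \emph{Algorithmica} 61, 2011.
\bibitem{GNS} Y.~Giannakopoulos, G.~Noarov and A.~S.~Schulz. Computing approximate equilibria in weighted congestion games via best-responses. \emph{Math. Oper. Res.} 47, 2022.
\bibitem{GP} Y.~Giannakopoulos and D.~Po\c{c}as. A unifying approximate potential for weighted congestion games. \emph{SAGT} 2020; arXiv:2005.10101.
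\bibitem{HKS} C.~Hansknecht, M.~Klimm and A.~Skopalik. Approximate pure Nash equilibria in weighted congestion games. \emph{APPROX} 2014.
\bibitem{KP} E.~Koutsoupias and C.~Papadimitriou. Worst-case equilibria. \emph{STACS} 1999.
\bibitem{Ros} R.~W.~Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{Internat. J. Game Theory} 2, 1973.
\bibitem{Rough} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{J. ACM} 62, 2015.
\bibitem{SV} A.~Skopalik and B.~V\"ocking. Inapproximability of pure Nash equilibria. \emph{STOC} 2008.
\end{thebibliography}

\end{document}
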